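\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}_L}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Skw}{\operatorname{Skew}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hS}{\widehat{\Sigma}}

\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of Heavy Kaluza--Klein Black Holes]{On the Uniqueness of Heavy Static Black Holes in Kaluza--Klein Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider static vacuum black holes which are asymptotic to the product of Minkowski space and a circle, in any dimension $D\ge5$. We prove that a solution with spherical symmetry in the non--compact directions is a uniform black string as soon as its mass is large compared with the length of the circle. The threshold depends only on $D$, and no assumption is made on the number or topology of the horizons. This establishes a conjecture of Albertini, Platt, and Wiseman under the symmetry assumption with which they studied it. Without symmetry, where known examples show that large mass is not enough, we obtain uniqueness whenever the circle is everywhere short compared with the smallest curvature radius.
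\end{abstract}

\maketitle

\section{Introduction}

A static vacuum space--time is a Ricci--flat Lorentzian metric of the form $-N^2dt^2+\gamma$, where $(\Sigma,\gamma)$ is a Riemannian manifold and the lapse $N$ is a function on $\Sigma$. In terms of these data the field equations read
\begin{equation}\label{static}
N\Ric_\gamma=\nabla^2_\gamma N,\qquad \Delta_\gamma N=0 .
\end{equation}
One speaks of a black hole if $N$ is positive in the interior of $\Sigma$ and vanishes on its boundary, the horizon. In Kaluza--Klein theory $\Sigma$ approaches $\R^{n+1}\times\T$ at infinity, where $n\ge2$ and $\T:=\R/L\mathbb Z$. The space--time then has dimension $D=n+3$. The basic example is the \emph{uniform black string}
\begin{equation}\label{UBS}
N^2=1-\Big(\frac{r_h}{r}\Big)^{n-1},\qquad
\gamma=\frac{dr^2}{N^2}+r^2g_{S^n}+dz^2,\qquad r\ge r_h,\quad z\in\T ,
\end{equation}
whose horizon is a cylinder of radius $r_h$ and period $L$. Since \eqref{static} is invariant under scaling, the mass $M$ of a solution matters only through a dimensionless number $\mu$ proportional to $M/L^n$, see \eqref{mu}.

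When there is no circle, Schwarzschild is the only static black hole. This was proved by Israel~\cite{Is67}, Bunting and Masood-ul-Alam~\cite{BM87}, and Gibbons, Ida, and Shiromizu~\cite{GIS02}. The circle changes the picture. Gregory and Laflamme~\cite{GL93} discovered that thin uniform strings are unstable. Non--uniform strings and black holes localized on the circle were subsequently found by perturbative and numerical methods, see for instance Gubser~\cite{Gu02}, Wiseman~\cite{Wi03}, Sorkin~\cite{So04}, Kudoh and Wiseman~\cite{KW05}, Headrick, Kitchen, and Wiseman~\cite{HKW10}, and the survey~\cite{HNO07}. These competitors have only been observed in a bounded range of $\mu$.

Albertini, Platt, and Wiseman \cite[Conjecture 1]{APW24} conjectured, for $D=5$, that there is a number $\mu_0$ such that every static black hole with $\mu>\mu_0$ is a uniform string. They studied the question for solutions with spherical symmetry in the non--compact directions, a class containing all the examples above. Assuming also a mirror symmetry and a horizon of string topology, they bounded the inhomogeneity of a solution in a finite cavity, but left uniqueness open. Albertini and Platt~\cite{AP25} then proved uniqueness for small $L$ among metrics close to \eqref{UBS}. We are not aware of a previous global result. Some restriction on the class of solutions is unavoidable: Elvang and Horowitz~\cite{EH03} showed that a Kaluza--Klein bubble, on which the circle shrinks to a point, can hold two arbitrarily large black holes in equilibrium. Their solutions are not spherically symmetric.

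\medskip
Three statements are proved below, each for all $D\ge5$.
\begin{itemize}
\item[(a)] Every spherically symmetric static black hole obeys the curvature bound $|\Rm|\le C(n)R^{-2}$, where $R$ is the radius of the symmetry orbits (Proposition~\ref{curv}).
\item[(b)] There is $\mu_0(n)$ such that every spherically symmetric static black hole with $\mu>\mu_0(n)$ is a uniform string (Theorem~\ref{main}). The solution is not assumed to be close to \eqref{UBS} or mirror symmetric. Its horizon may be disconnected and of any topology.
\item[(c)] Without any symmetry, a static black hole on a manifold $\Sigma'\times\T$ is a uniform string if all the circles are shorter than $\varepsilon(n)(\sup|\Rm|)^{-1/2}$ (Theorem~\ref{nosym}).
\end{itemize}

Our starting point is an idea of LeCrone and Simonett~\cite{LS16}. They showed that periodic equilibria of the surface diffusion flow near a cylinder are again cylinders if the period is short compared with the radius. The reason is that all Fourier modes which vary along the axis lie beyond a spectral gap, while the center manifold left over is filled by an explicit family of solutions. We apply this principle to \eqref{static}, with $\log N$ in the role of time and $R$ in the role of the height function. The solutions which do not depend on the circle variable take the place of the center manifold. The spectral gap makes the squared distance to this family a convex function of $\log N$. A Fourier argument of this kind was also used in \cite{APW24} for a scalar model problem.

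The argument of \cite{LS16} is local, and the main task here is to show that a heavy black hole never leaves the region where the gap is available. Section 2 contains the equations, and section 3 the a priori estimates. In section 4 we follow the solution from infinity to the horizon and prove (b). Section 5 is devoted to (c).

\section{Static Black Holes on a Circle}

Throughout, $n\ge2$ and $m:=n-1$. The letters $c,C$ denote positive constants which depend only on $n$. Constants hidden in $O$--terms as $r\to\infty$ may depend on the solution.

\subsection{The Setting}
For $(x,z)\in\R^{n+1}\times\T$ and $r=|x|$, we write $f=O_\infty(r^{-s})$ if the partial derivatives of $f$ of each order $k\ge0$ are $O(r^{-s-k})$. Since $z$--derivatives have mean zero on $\T$, it then follows that $\partial_zf$ and its derivatives are $O(r^{-\infty})$, that is, they decay faster than any power.

A \emph{static black hole} is a smooth solution $(\Sigma,\gamma,N)$ of \eqref{static} on a connected manifold of dimension $n+2$ with the following properties.
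\begin{itemize}
\item[(i)] The boundary $H$ is compact and non--empty, $N=0$ on $H$, and $N>0$ elsewhere.
\item[(ii)] For each component $H_i$ of $H$ there is $\kappa_i>0$ such that
\[
g:=N^2d\tau^2+\gamma
\]
extends to a smooth metric on $(\text{disc})\times H_i$, when the distance to $H_i$ and $\kappa_i\tau$ are taken as polar coordinates on the disc.
\item[(iii)] The complement of a compact set is diffeomorphic to $\{r>r_0\}\times\T$. There $\gamma=|dx|^2+dz^2+O_\infty(r^{-m})$ and, for some $\eta>0$,
\[
N^2=1-c_tr^{-m}+O_\infty(r^{-m-\eta}),\qquad
\gamma_{zz}=1+c_zr^{-m}+O_\infty(r^{-m-\eta}).
\]
\end{itemize}
Condition (ii) is the usual regularity condition at a non--degenerate horizon. The surface gravities $\kappa_i$ need not agree. The mass is $M=|S^n|L(nc_t-c_z)/16\pi G$, see \cite{HNO07}, and we put
\begin{equation}\label{mu}
\mu:=\frac{nc_t-c_z}{L^{m}}=\frac{16\pi G}{|S^n|}\,\frac{M}{L^n}.
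\end{equation}

\begin{rem}\label{basic}
(a) The Riemannian metric $g$ is Ricci--flat and its slices $\{\tau=\text{const}\}$ are totally geodesic. The symbols $\nabla,\Delta,\Rm$ without subscript refer to $g$. We regard $\tau$--independent functions as functions on $\Sigma$. By (ii), points of $H$ count as interior points in maximum principle arguments.
\smallskip\\
(b) By (ii), the double $\hS$ of $\Sigma$ across $H$ is a smooth complete manifold, and $N$ extends to it as an odd harmonic function. The maximum principle gives $|N|<1$. Comparing the fluxes of $N$ at $H$ and at infinity, we find
\begin{equation}\label{flux}
\tfrac m2\,c_t\,L\,|S^n|=\sum_i\kappa_i|H_i|>0 .
\end{equation}
\end{rem}

\subsection{Spherical Symmetry}
A static black hole is \emph{spherically symmetric} if $SO(n+1)$ acts on $\Sigma$, preserves $\gamma$ and $N$, and acts on the end by rotating $x$. We assume this up to the end of section 4.

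The principal orbits are $n$--spheres, and we denote their radius by $R$. The function $R^2$ extends smoothly to $\Sigma$, being a constant multiple of the sum of the squared lengths of the standard Killing fields. Its zero set, the \emph{axis}, is the compact (possibly empty) set of fixed points. Let
\[
u:=\log N,\qquad v:=\log R .
\]
Near a principal orbit, $g=g_Y+R^2g_{S^n}$ is a warped product over a three--dimensional base $Y$. The equation $\Ric_g=0$ says that $\Ric_Y=nR^{-1}\nabla_Y^2R$ and
\begin{equation}\label{veq}
\Delta v=me^{-2v}.
\end{equation}
The curvature of the warped product is made up of $\Rm_Y$, $R^{-1}\nabla_Y^2R$ and $R^{-2}(1-|\nabla R|^2)$. In dimension three, $\Rm_Y$ is determined by $\Ric_Y$. Therefore
\begin{equation}\label{Rmv}
|\Rm|\le C\big(|\nabla^2v|+|\nabla v|^2+R^{-2}\big).
\end{equation}
By continuity, \eqref{veq} and \eqref{Rmv} hold wherever $R>0$.

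At a fixed point the isotropy representation is the sum of the standard one and a trivial one, because its principal orbits are $n$--spheres. In normal coordinates $(w,w')\in\R^{n+1}\times\R^2$ for $g$, we thus have $v=\log|w|+f$ with $f$ smooth and $f(0)=0$. On the end, $v=\log r+O_\infty(r^{-m})$. Consequently,
\begin{equation}\label{limits}
Q:=|\nabla R|^2\to1,\qquad P:=R^4|\nabla^2v|^2\to n+1
\end{equation}
both at the axis and at infinity.

\subsection{The Equations for the Height Function}
By \eqref{flux} we may rescale, without changing $\mu$, so that $c_t=2/m$. Setting $\sigma:=-c_z/c_t$, we then have
\begin{equation}\label{norm}
\mu=\frac{2(n+\sigma)}{mL^m}.
\end{equation}
We now introduce a version of the chart of Harmark and Obers~\cite{HO02}, see also \cite{APW24}. We do not assume that it covers $\Sigma$.

Call an interval $I=(u_1,0)$, with $-\infty\le u_1<0$, \emph{regular} if $R>0$ and $\nabla N\neq0$ on $\{u>u_1\}$. The map $N:\Sigma\to[0,1)$ is proper. Hence short intervals are regular, and the corresponding level sets of $N$ are graphs $r=\rho(z)$ over the cylinder $S^n\times\T$. For any regular $I$, the gradient flow of $N$ identifies $\{u>u_1\}$ equivariantly with $I\times S^1\times S^n$. There $\gamma=h+R^2g_{S^n}$ for a metric $h$ on $I\times S^1$.

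Since $N$ is harmonic, the one--form $R^n*_hdN$ is closed. It has no zeros, and its period is $\frac m2c_tL=L$ for a suitable orientation. So it equals $d\theta$ for a coordinate $\theta\in\T$, and
\begin{equation}\label{chart}
h=e^{2a}\big(E\,du^2+d\theta^2\big),\qquad e^{-a}:=R^n|\nabla N|,\qquad E:=e^{2u+2nv}.
\end{equation}
We shall also use the function
\begin{equation}\label{ydef}
y:=u+mv+a,\qquad\text{so that}\qquad e^y=\frac{N}{R|\nabla N|},\quad |\partial_u|=Re^y,\quad|\partial_\theta|=e^a .
\end{equation}

\begin{lemma}
On $I\times\T$, with $I$ regular,
\begin{align}
v_{uu}+(Ev_\theta)_\theta&=me^{2y},\label{E1}\\
a_{uu}+E\big(a_{\theta\theta}+2nv_{\theta\theta}+n(n+1)v_\theta^2\big)&=0.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
For $f=f(u,\theta)$ we have $\Delta f=e^{-2a}E^{-1}\big(f_{uu}+(Ef_\theta)_\theta\big)$. As $Ee^{2a-2v}=e^{2y}$, equation \eqref{E1} is \eqref{veq}. Next let $b:=a+u+nv$ and $\mathbf e:=e^{-a}\partial_\theta$, so that $h=e^{2b}du^2+e^{2a}d\theta^2$. The Gauss curvature $K_h$ and the Hessians are given by
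\begin{align*}
-K_h&=e^{-2b}\big(a_{uu}+a_u(a_u-b_u)\big)+e^{-2a}\big(b_{\theta\theta}+b_\theta(b_\theta-a_\theta)\big),\\
N^{-1}\nabla_h^2N(\mathbf e,\mathbf e)&=e^{-2b}a_u,\\
R^{-1}\nabla_h^2R(\mathbf e,\mathbf e)&=e^{-2b}a_uv_u+e^{-2a}\big(v_{\theta\theta}+v_\theta^2-a_\theta v_\theta\big).
\end{align*}
The sum of the first two lines and $n$ times the third is $-\Ric_g(\mathbf e,\mathbf e)=0$. This is \eqref{E2}.
\end{proof}

For a function $f(u,\theta)$ we denote by $\av f$ its mean and by $\osc f$ its oscillation with respect to $\theta$, and we set $\tilde f:=f-\av f$. Primes denote derivatives in $u$.

\section{A Priori Estimates}

The results of this section hold for all spherically symmetric static black holes, whatever their mass.

\subsection{Curvature and Lapse}
The next estimate is similar in spirit to that of Anderson~\cite{An00} for stationary four--dimensional space--times, but it remains uniform up to the horizon. We use Bernstein's method, with an auxiliary function of the type employed by Shi~\cite{Sh89}.

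\begin{prop}[curvature bound]\label{curv}
On $\{R>0\}$ we have $|\nabla R|\le1$ and $|\Rm|\le CR^{-2}$.
\end{prop}

\begin{proof}
By \eqref{veq}, $\Delta R=(m+Q)/R$. In the directions of the orbits, $\nabla^2R$ has the eigenvalue $Q/R$ with multiplicity $n$. Bochner's formula gives
\[
\tfrac12\Delta Q-\frac{\nabla R\cdot\nabla Q}{R}=|\nabla^2R|^2-\frac{Q(m+Q)}{R^2}\ge\frac{mQ(Q-1)}{R^2}.
\]
Thus $Q$ has no maximum larger than $1$, and \eqref{limits} implies $Q\le1$.

Let $T:=\nabla^2v$ and $S:=R^6|\nabla T|^2$. By \eqref{Rmv} we now have $R^2|\Rm|\le C(1+\sqrt P)$, so it suffices to bound $P$. As $g$ is Ricci--flat,
\[
\Delta T=\nabla^2\Delta v+\Rm*\,T=mR^{-2}(4\,dv\otimes dv-2T)+\Rm*\,T,
\]
where $*$ denotes a contraction. Hence $R^4|\Delta T|\le C(1+P)$. Moreover,
\[
\tfrac12\Delta|\nabla v|^2=|T|^2-2mR^{-2}|\nabla v|^2 .
\]
We differentiate $Q=R^2|\nabla v|^2$ and $P=R^4|T|^2$, using $|\nabla R|\le1$ and $R|\Delta R|\le n$. At points where $P\ge1$ this yields
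\begin{align*}
R^2\Delta Q&\ge P-C, & R|\nabla Q|&\le4\sqrt P,\\
R^2\Delta P&\ge S-CP^{3/2}, & R|\nabla P|&\le2\sqrt{PS}+4P .
\end{align*}
At such points,
\[
R^2\Delta\big((128+Q)P\big)\ge128S+P^2-16P\sqrt S-CP^{3/2}\ge\tfrac12P^2-CP^{3/2}.
\]
So $P\le C$ at any maximum of $(128+Q)P$ in $\{R>0\}$. Together with \eqref{limits}, this bounds $P$ everywhere.
\end{proof}

\begin{prop}[estimates for the lapse]\label{lapse}
On $\Sigma\cap\{R>0\}$,
\begin{equation}\label{Nest}
|\nabla N|\le C\,\frac{1-N}{R},\qquad |\nabla_\gamma^2N|\le C\,\frac{\min\{N,1-N\}}{R^2}.
\end{equation}
Consequently, on every regular interval,
\begin{equation}\label{aest}
R^me^a\ge\frac{c}{1-e^u},\qquad R|\nabla a|\le C\big(1+|u|e^y\big).
\end{equation}
\end{prop}

\begin{proof}
The bound $|\nabla_\gamma^2N|\le CNR^{-2}$ follows from \eqref{static} and Proposition~\ref{curv}. For the other two, fix $p$ and consider the ball of radius $R(p)/2$ about $p$ in $\hS$. On this ball $R\ge R(p)/2$, so the curvature is at most $CR(p)^{-2}$. Pull the metric back by $\exp_p$ and rescale so that $R(p)=1$. By \cite{JK82}, there are harmonic coordinates on a ball of radius $c$ about the origin in which the metric is uniformly positive and bounded in $C^{1,1/2}$. Harnack's inequality and the Schauder estimates for the positive harmonic function $1-N$ now give \eqref{Nest}.

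The first inequality in \eqref{aest} restates the first one in \eqref{Nest}. By \eqref{chart} and \eqref{ydef},
\[
R|\nabla a|\le n+R\,\frac{|\nabla_\gamma^2N|}{|\nabla N|}\le n+Ce^y\min\{1,e^{|u|}-1\},
\]
and the minimum is at most $2|u|$.
\end{proof}

\subsection{Signs and Asymptotics}

\begin{lemma}\label{signs}
\begin{itemize}
\item[{\rm(a)}] $\av v'\ge0$ on every regular interval.
\item[{\rm(b)}] $\sigma\ge-1$.
\item[{\rm(c)}] As $u\uparrow0$, we have $\osc v+\osc a=o(|u|)$ and $\av a=\sigma u+o(|u|)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Equation \eqref{veq} reads $\dv_\gamma(N\nabla v)=mNR^{-2}$. We integrate it over the compact set $\{N\le e^u\}$, with a tube of radius $s$ around the axis removed. There is no flux through $H$, and the flux through the tube is $O(s^{n-1})$. Letting $s\to0$ and using \eqref{chart}, we obtain
\[
|S^n|\,L\,\av v'(u)=m\int_{\{N\le e^u\}}NR^{-2}\,d{\rm vol}_\gamma\ge0 .
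\]

(b) On the end, replace the coefficients of $g$ by their means over $z$. This changes $\Ric_g$ and $Q$ by $O(r^{-\infty})$. The level sets of $r$ now carry the metric $N^2d\tau^2+\ell^2dz^2+R^2g_{S^n}$, where $\ell^2=\gamma_{zz}$, and have scalar curvature $nm/R^2$. With a dot denoting the unit normal derivative, the Gauss equation gives
\[
\frac{nm(1-\dot R^2)}{R^2}=2n\frac{\dot R}{R}\Big(\frac{\dot N}{N}+\frac{\dot\ell}{\ell}\Big)+2\frac{\dot N\dot\ell}{N\ell}+O(r^{-\infty}).
\]
Inserting (iii), we find $1-Q=(c_t-c_z)r^{-m}+o(r^{-m})$. Proposition~\ref{curv} shows that $c_t\ge c_z$.

(c) We have $u=-\frac12c_tr^{-m}(1+o(1))$ and $\partial_rN=r^{-n}(1+o(1))$, while $\partial_zN=O(r^{-\infty})$. So the level curves $r=\rho(z)$ of $N$ have slope $O(r^{-\infty})$. The functions $a$ and $v-\log r$ are $O_\infty(1)$, and therefore $\osc a+\osc v=O(r^{-\infty})$. Computing the length of a level curve in both charts gives
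\[
L\av{e^a}=L\big(1+\tfrac12c_zr^{-m}+o(r^{-m})\big),
\]
which proves the expansion of $\av a$.
\end{proof}

\section{Uniqueness of Heavy Black Holes}

The length of a level curve, measured in units of the radius $R$, is controlled by
\[
\delta(u):=L\max_\theta e^{a-v}.
\]
Since $|\nabla R|\le1$, we have $|v_\theta|\le e^{a-v}$ and hence $\osc v\le\delta$. Given $\delta_0\in(0,1]$, we call a regular interval $I=(u_1,0)$ \emph{thin} if
\begin{equation}\label{thin}
\delta\le\delta_0\quad\text{and}\quad\osc a\le1\qquad\text{on }I.
\end{equation}
By Lemma~\ref{signs}(c), all sufficiently short intervals are thin.

\subsection{The Spectral Gap}
The non--constant Fourier modes on $\T$ have frequency at least $2\pi/L$, so that
\begin{equation}\label{wirt}
\av{\tilde f^2}\le(L/2\pi)^2\av{f_\theta^2}.
\end{equation}
The following lemma is the nonlinear consequence of this gap. It also controls the effect of the non--constant modes on the mean of $a$.

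\begin{lemma}[convexity]\label{convex}
There are $\delta_0\in(0,1]$ and $A,B>0$, depending only on $n$, such that $\mathcal K:=B\av{A\tilde v^2+\tilde a^2}$ satisfies
\[
\mathcal K''\ge|\av a''|
\]
on every thin interval.
\end{lemma}

\begin{proof}
The constants $c,C$ in this proof do not depend on $\delta_0$. On a thin interval $|\tilde v|,|\tilde a|\le1$. Hence $c\bar E\le E\le C\bar E$ for $\bar E:=e^{2u+2n\av v}$. Since $e^{2\av y}=\bar Ee^{2\av{a-v}}$, we also have
\[
|e^{2y}-e^{2\av y}|\le Ce^{2\av y}(|\tilde v|+|\tilde a|)\le C\bar E\,\delta_0^2L^{-2}(|\tilde v|+|\tilde a|).
\]
Multiply \eqref{E1} by $\tilde v$, integrate by parts, and use \eqref{wirt}. The result is
\begin{equation}\label{c1}
\begin{aligned}
\tfrac12\av{\tilde v^2}''\ge\av{\tilde v\,v_{uu}}
&=\av{Ev_\theta^2}+m\av{\tilde v\,(e^{2y}-e^{2\av y})}\\
&\ge\bar E\big(c\av{v_\theta^2}-C\delta_0^2\av{v_\theta^2+a_\theta^2}\big).
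\end{aligned}
\end{equation}
In the same way, \eqref{E2}, the identity $E_\theta=2nEv_\theta$ and Young's inequality give
\begin{equation}\label{c2}
\begin{aligned}
\tfrac12\av{\tilde a^2}''
&\ge\av{E(a_\theta+2n\tilde av_\theta)(a_\theta+2nv_\theta)}-n(n+1)\av{E\tilde av_\theta^2}\\
&\ge\bar E\big(c\av{a_\theta^2}-C\av{v_\theta^2}\big).
\end{aligned}
\end{equation}
Taking the mean of \eqref{E2}, we get
\begin{equation}\label{c3}
|\av a''|=\big|\av{2nEv_\theta(a_\theta+2nv_\theta)-n(n+1)Ev_\theta^2}\big|\le C\bar E\av{v_\theta^2+a_\theta^2}.
\end{equation}
Choose $A$ with $Ac\ge C+c$, and then $\delta_0$ with $AC\delta_0^2\le c/2$. By \eqref{c1} and \eqref{c2},
\[
\av{A\tilde v^2+\tilde a^2}''\ge c\bar E\av{v_\theta^2+a_\theta^2}.
\]
In view of \eqref{c3}, we may take $B=C/c$.
\end{proof}

From now on $\delta_0$ has this value.

\subsection{Bounds on Thin Intervals}
We next show that \eqref{thin} improves itself when $\mu$ is large.

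\begin{prop}\label{improve}
On every thin interval $I$,
\begin{equation}\label{b1}
|a-\sigma u|\le C,\qquad e^y\le C/|u|,\qquad m|v_u|+|a_u|\le Ce^y,
\end{equation}
and
\begin{equation}\label{b2}
e^a\le C,\qquad R^m\ge c(n+\sigma),\qquad \delta+\osc a\le C\mu^{-1/m}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} By Lemma~\ref{convex}, the two functions $f_\pm:=\mathcal K\pm(\av a-\sigma u)$ are convex on $I$. By Lemma~\ref{signs}(c), they are $o(|u|)$ as $u\uparrow0$. For $u<t<0$, convexity gives $f_\pm(u)/|u|\ge f_\pm(t)/|t|$, and letting $t\uparrow0$ shows that $f_\pm\ge0$. Therefore $|\av a-\sigma u|\le\mathcal K\le C$. Since $|\tilde a|\le1$, the first bound in \eqref{b1} follows.

\smallskip
\emph{Step 2.} Let $Z:=(1+\sigma)u+m\av v$. Then $|y-Z|\le C$ by Step 1. From \eqref{E1} and Lemma~\ref{signs}(a),(b) we obtain
\[
Z''=m^2\av{e^{2y}}\ge ce^{2Z},\qquad Z'\ge0 .
\]
Fix $u\in I$. Multiplying by $2Z'$ and integrating gives $Z'(t)^2\ge c\,(e^{2Z(t)}-e^{2Z(u)})$ for $u<t<0$. Hence
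\[
|u|\le\int_{Z(u)}^\infty\frac{ds}{\sqrt{c\,(e^{2s}-e^{2Z(u)})}}=\frac{\pi}{2\sqrt c}\,e^{-Z(u)},
\]
which is the second bound in \eqref{b1}. Now \eqref{aest} becomes $|\nabla a|\le C/R$. Combining this with $|\nabla v|\le1/R$ and \eqref{ydef}, we get the third bound in \eqref{b1}, as well as
\begin{equation}\label{osca}
\osc a\le C\delta .
\end{equation}

\smallskip
\emph{Step 3.} Let $C_1$ be a constant for which \eqref{b1} holds, and put $U:=2C_1^2$. Consider first $u\in I$ with $u\ge-U$. Since $\sigma\ge-1$, we have $a\le U+C_1$. By \eqref{aest} and Step 1,
\[
R^m\ge c\,e^{\sigma|u|}\max\{1,1/|u|\}.
\]
The right side is at least $ce^{-U}$. It is also at least $c\sigma$, because $e^{\sigma|u|}\ge\sigma|u|$. This proves the first two bounds in \eqref{b2} for $u\ge-U$.

Suppose now that $I$ extends beyond $-U$. For $u\le-U$ we have $C_1e^y\le1/2$, and so $y_u=1+mv_u+a_u\ge1/2$. It follows that
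\[
m|v_u|+|a_u|\le C_1e^y\le\tfrac12e^{(u+U)/2},\qquad u\in I,\quad u\le-U .
\]
Thus $a$ and $v$ differ by at most $1$ from their values at $(-U,\theta)$, and the first two bounds in \eqref{b2} hold on all of $I$. By \eqref{norm}, they imply
\[
\delta\le CL(n+\sigma)^{-1/m}\le C\mu^{-1/m}.
\]
Together with \eqref{osca}, this completes the proof.
\end{proof}

\subsection{Uniqueness}

\begin{thm}[uniqueness of heavy black holes]\label{main}
For every $n\ge2$ there is $\mu_0=\mu_0(n)$ such that every spherically symmetric static black hole with $\mu>\mu_0$ is isometric to a uniform black string \eqref{UBS}.
\end{thm}

\begin{proof}
Choose $\mu_0$ so that the last bound in \eqref{b2} gives $\delta+\osc a\le\delta_0/2$ whenever $\mu>\mu_0$. Let $(u_*,0)$ be the union of all thin intervals, which is itself thin. We claim that $u_*=-\infty$.

Suppose not. The harmonic function $N$ is not constant, so it has no interior local maximum. Hence the compact set $\{u=u_*\}$ lies in the closure of $\{u>u_*\}$. By \eqref{b2}, both $R$ and $R^n|\nabla N|=e^{-a}$ have positive lower bounds on this closure. As $N$ is proper, a slightly longer interval is still regular. The inequalities \eqref{thin} are strict at $u_*$, so a slightly longer interval is also thin. This contradiction proves the claim.

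The chart \eqref{chart} therefore covers the interior of $\Sigma$. The function $\mathcal K\ge0$ is convex and bounded on $(-\infty,0)$, hence non--decreasing. It tends to $0$ as $u\uparrow0$, so $\mathcal K\equiv0$. Thus $a$ and $v$ do not depend on $\theta$, and $a=\sigma u$ by \eqref{E2} and Lemma~\ref{signs}(c). By \eqref{b1}, the quantities $e^y$, $v'$ and $a'$ tend to $0$ as $u\to-\infty$. In particular, $\sigma=0$ and $a\equiv0$.

Now $y=u+mv$ solves $y''=m^2e^{2y}$, with $y\to-\infty$ and $y'\to1$ as $u\to-\infty$. Hence $y'=(1+m^2e^{2y})^{1/2}$. Since $y\to\infty$ as $u\uparrow0$, we find $me^y=1/\sinh|u|$. Consequently,
\[
R^m=e^{y-u}=\frac{c_t}{1-N^2},\qquad |\nabla R|=v'e^{-y}=N .
\]
This is \eqref{UBS} with $r=R$, $z=\theta$ and $r_h^m=c_t$.
\end{proof}

\begin{rem}
(a) Equivalently, all non--uniform strings, localized black holes, and configurations with several horizons in this symmetry class satisfy
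\[
16\pi GM\le\mu_0|S^n|L^n .
\]
Since $c_z\le c_t$, identity \eqref{flux} shows that they also satisfy $\sum_i\kappa_i|H_i|\le\frac12\mu_0|S^n|L^n$.
\smallskip\\
(b) The connectedness and topology of the horizon, and the absence of an axis or a bubble, are conclusions of the theorem. The part of $\Sigma$ not yet reached by the chart enters the proof only through section 3.
\smallskip\\
(c) No limit of solutions is taken, so a value of $\mu_0$ could be extracted from the proof. We do not determine the optimal one.
\end{rem}

\section{Black Holes Without Symmetry}

We now drop spherical symmetry and the normalization of $c_t$. To exclude bubbles, we assume that $\Sigma$ is \emph{of product type}. This means that $\Sigma=\Sigma'\times\T$ as a manifold and that, far out on the end, the circles $\{q\}\times\T$ are the $z$--circles and the second projection is $z$. The metric need not respect this product. We set
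\[
\lambda:=\sup_{q\in\Sigma'}\ {\rm length}_\gamma\big(\{q\}\times\T\big).
\]

All functions and vector fields in this section are independent of $\tau$ and smooth across $H$ in the sense of (ii). Integrals and the $L_2$--norm $\|\cdot\|$ are taken over $\Sigma$ with the measure $N\,d{\rm vol}_\gamma$. Integration by parts with respect to $g$ then produces no terms on $H$.

\begin{lemma}[a Korn inequality]\label{korn}
Let $\Sigma$ be of product type, and let $\xi$ be a vector field with $\xi=L\partial_z+O(r^{-m})$ and $\nabla\xi=O(r^{-m-1})$. Then
\[
\|\Skw\nabla\xi\|\le\|\Sym\nabla\xi\|<\infty .
\]
\end{lemma}

\begin{proof}
The norms are finite because $2m+2>n+1$. Since $\Ric_g=0$, we have the classical identity
\begin{equation}\label{yano}
\int\Sym\nabla W\cdot\Sym\nabla V-\int\Skw\nabla W\cdot\Skw\nabla V=\int\dv W\,\dv V
\end{equation}
whenever $V$ has compact support.

After a homotopy near $H$, we may assume that $z:\Sigma\to\T$ is constant along short normal geodesics, so that it is smooth in the sense of (ii). Then $V:=\xi-L\nabla z$ is $O(r^{-m})$, and $\Skw\nabla V=\Skw\nabla\xi$. Let $\chi_j$ be a cut--off function which drops from $1$ to $0$ on $\{j\le r\le2j\}$, with $|\nabla\chi_j|=O(1/j)$. Then $\|\nabla\chi_j\otimes V\|^2=O(j^{-m})$.

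The Laplacians of compactly supported functions are dense in $L_2$. Indeed, a function orthogonal to all of them is smooth, harmonic, and square integrable. It is constant by Caccioppoli's inequality, and it vanishes because the volume is infinite. We can thus choose compactly supported functions $f_j$ such that $V_j:=\chi_jV-\nabla f_j$ satisfies
\[
\dv V_j\to0,\qquad\Skw\nabla V_j\to\Skw\nabla\xi\qquad\text{in }L_2 .
\]
Applying \eqref{yano} to the pair $(V_j,V_j)$ gives $\|\Sym\nabla V_j\|\to\|\Skw\nabla\xi\|$. Applying it to $(\xi,V_j)$ then gives $\|\Skw\nabla\xi\|^2\le\|\Sym\nabla\xi\|\,\|\Skw\nabla\xi\|$.
\end{proof}

We shall use the static uniqueness theorem \cite{Is67,BM87,GIS02} in the following form. A connected solution of \eqref{static} of dimension $n+1\ge3$, consisting of a compact set and one asymptotically flat end, and bounded by a non--empty, non--degenerate horizon, is the Schwarzschild exterior, that is, \eqref{UBS} without the term $dz^2$. This result rests on the positive mass theorem, for which we refer to \cite{SY22} in high dimensions.

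The use of short geodesic loops and their holonomy in the next proof comes from the theory of collapsing, see \cite{BK81,Mi10}. There it produces approximate symmetries. Lemma~\ref{korn} allows us to obtain an exact one.

\begin{thm}[uniqueness without symmetry]\label{nosym}
For every $n\ge2$ there is $\varepsilon=\varepsilon(n)>0$ such that every static black hole of product type with
\[
\lambda^2\sup|\Rm|\le\varepsilon^2
\]
is isometric to a uniform black string.
\end{thm}

\begin{proof}
We rescale so that $\lambda=\varepsilon$ and $|\Rm|\le1$.

\smallskip
\emph{Step 1: the vector field.} For $p\in\hS$, the map $\exp_p$ is non--singular on the ball of radius $\pi$. The positively oriented circle through $p$ therefore lifts to a path in $T_p\hS$ starting at $0$. Let $\xi(p)$ be its end point. Then $|\xi|\le\varepsilon$, and
\[
\Psi_t(p):=\exp_p\big(t\xi(p)\big),\qquad0\le t\le1,
\]
is a geodesic loop homotopic to the circle. The field $\xi$ is continuous and solves $\exp_p\xi(p)=p$, so it is smooth by the implicit function theorem. It is invariant under the reflection of $\hS$, and hence smooth in the sense of (ii).

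Along each loop, $|\partial_t^2N|\le\varepsilon^2|N|$, and $N$ takes equal values at $t=0$ and $t=1$. So $N$ varies by at most $\varepsilon^2$ times the maximum of $|N|$ on the loop. In particular, $\Psi_t$ maps $\Sigma$ into itself, and $N\circ\Psi_t$ is comparable to $N$.

\smallskip
\emph{Step 2: pointwise estimates.} Let $\Pi_p$ be the parallel transport for $g$ backwards around the loop at $p$, and put
\[
\omega(p):=\int_0^1\big|\Rm(\cdot,\dot\Psi_t(p))\dot\Psi_t(p)\big|\,dt\le C\varepsilon^2 .
\]
For a unit vector $\mathbf e$, the Jacobi field $J(t)=d\Psi_t(\mathbf e)$ satisfies $J(0)=J(1)=\mathbf e$ and $\dot J(0)=\nabla_{\mathbf e}\xi$. In a parallel frame, the Jacobi equation gives
\[
|J(t)-\mathbf e-t\nabla_{\mathbf e}\xi|\le C\omega\,(1+|\nabla\xi|).
\]
Setting $t=1$, we find first that $|\nabla\xi|\le C$, and then that
\begin{equation}\label{hol}
|\Pi-{\rm id}-\nabla\xi|\le C\omega .
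\end{equation}

The derivative of $\Pi$ with respect to $p$ is an integral of $\Rm(J,\dot\Psi_t)$ around the loop, so $|\nabla\Pi|\le C\varepsilon$ on $\hS$. Integrate \eqref{hol} along the geodesic of length one in $\hS$ with initial velocity $\mathbf e\in T_p\hS$. Since $|\xi|\le\varepsilon$ at both ends, we obtain $|(\Pi_p-{\rm id})\mathbf e|\le C\varepsilon$. Moreover, $\Pi$ fixes the direction $\partial_\tau$. Hence $|\nabla\xi|\le C\varepsilon$. As $\Pi$ is orthogonal, \eqref{hol} now implies
\begin{equation}\label{sym}
|\Sym\nabla\xi|\le C\big(|\nabla\xi|^2+\omega\big)\le C\big(\varepsilon|\nabla\xi|+\omega\big).
\end{equation}

On the end the Christoffel symbols are $O(r^{-m-1})$. The same is then true of $\xi-L\partial_z$, of $\Pi-{\rm id}$ and, by \eqref{hol}, of $\nabla\xi$. Thus Lemma~\ref{korn} applies to $\xi$.

\smallskip
\emph{Step 3: integral estimates.} The differential of $\Psi_t$ is within $C\varepsilon$ of an isometry. Since $\hS$ is complete, $\Psi_t$ is a covering map. It is homotopic to the identity, and so it is a diffeomorphism. With Step 1, this gives $\|f\circ\Psi_t\|\le C\|f\|$ for all functions $f$.

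The field $\xi(\Psi_t)-\dot\Psi_t$ vanishes at $t=0$, and its covariant derivative along the loop is at most $\varepsilon|\nabla\xi|(\Psi_t)$. Therefore
\[
\omega\le C\varepsilon\int_0^1\big(|\Rm(\cdot,\cdot)\xi|+|\nabla\xi|\big)\circ\Psi_t\,dt .
\]
To estimate the curvature term, write one factor of $|\Rm(\cdot,\cdot)\xi|^2$ as $\nabla_i\nabla_j\xi-\nabla_j\nabla_i\xi$ and integrate by parts. The boundary term at radius $r$ is $O(r^{-m-2})$, and $\Rm$ is divergence--free because $\Ric_g=0$. Hence
\[
\|\Rm(\cdot,\cdot)\xi\|^2=\int\Rm*\,\nabla\xi*\nabla\xi\le C\|\nabla\xi\|^2 .
\]
It follows that $\|\omega\|\le C\varepsilon\|\nabla\xi\|$. Lemma~\ref{korn} and \eqref{sym} yield
\[
\|\nabla\xi\|\le\sqrt2\,\|\Sym\nabla\xi\|\le C\varepsilon\|\nabla\xi\| .
\]
For $\varepsilon$ small, $\xi$ is thus parallel with respect to $g$.

\smallskip
\emph{Step 4: reduction.} We now know that $\xi$ is parallel for $\gamma$, that $\xi N=0$, and that $|\xi|=L$. Its flow is $\Psi_t$, and $\Psi_1={\rm id}$. The resulting isometric circle action is free, because $z$ has degree one along each loop. The quotient is locally isometric to the leaves of the parallel distribution $\xi^\perp$. It therefore solves \eqref{static} in dimension $n+1$, and it has a compact non--degenerate horizon.

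Far out, the slice $\{z=0\}$ is a section of the action, on which the quotient metric is $\gamma-L^{-2}\xi^\flat\otimes\xi^\flat$. Since $\xi$ is parallel, $\xi-L\partial_z=O_\infty(r^{-m})$, so this metric is asymptotically flat. By the static uniqueness theorem, the quotient is a Schwarzschild exterior. That space is simply connected, so the flat circle bundle $\Sigma$ over it is the metric product \eqref{UBS}.
\end{proof}

\begin{rem}
(a) Let $\gamma_0$ be the metric \eqref{UBS} and let $\Lambda\ge1$ be arbitrary. If $L\le\varepsilon r_h/\Lambda$, then every static black hole on the same manifold, with the same end, which satisfies $\gamma\le\Lambda\gamma_0$ and $|\Rm|\le\Lambda r_h^{-2}$ is a uniform string. For static solutions, the small neighborhood in a local uniqueness statement such as that of \cite{AP25} can thus be replaced by an arbitrarily large one, and no symmetry is needed.
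\smallskip\\
(b) We do not know whether, for black holes of product type without symmetry, the hypothesis of Theorem~\ref{nosym} can be replaced by a lower bound on $\mu$ alone. Our proof of Theorem~\ref{main} does not extend to that case, since Proposition~\ref{curv} depends on the function $R$.
\end{rem}

\end{document}
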